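\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Magnitudes suffice: Approaching the capacity of arbitrary Gaussian networks with the linear shift deterministic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear shift deterministic model keeps only the strength of each link of a Gaussian network. It has led to approximate capacity results for particular networks, and it is known to fail for others. Here it is shown to be correct to first order for every topology and every traffic pattern, for almost all link strengths, when the alphabet is a large prime field. The result holds for all channel phases, with no outage set, and covers arbitrary nonlinear and interactive codes. If the strongest link carries $\Lambda$ bits and the others carry at least a fixed fraction of that, the two capacity regions agree to within $O(\Lambda^{1-\kappa})$ bits for all but an $O(\Lambda^{-\kappa})$ fraction of the strengths, where $\kappa>0$ depends only on the number of links. Thus neither phases nor phase fading affect the generalized degrees of freedom at almost every exponent vector. The proof emulates each network on the other. As an application, the divide-and-conquer strategy for bidirectional pairs is extended to any number of interfering relays at a cost of a factor two. Finally, it is shown that no fixed field suffices. In particular, the binary model is wrong by a constant factor on an open set of strengths.
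\end{abstract}

\section{Introduction}
The linear shift deterministic model of Avestimehr, Diggavi and Tse~\cite{ADT} is one of the main tools for approximating the capacity of wireless networks. It replaces each channel gain by an integer shift, and addition of signals by addition over a finite field. One solves the deterministic network first and then looks for a Gaussian scheme and a Gaussian converse that imitate the solution. This was done for the two-user interference channel in~\cite{BT}, for many-to-one interference in~\cite{BPT}, and for the symmetric $K$-user channel in~\cite{JV}. Sezgin, Avestimehr, Khajehnejad and Hassibi~\cite{SAKH} solved the deterministic bidirectional relay network with any number of pairs, and carried the solution over to two Gaussian pairs within 3 bits per user. In each case the transition between the models was worked out for the network at hand.

Several results suggest that no general transition exists. The shift model can be off by an unbounded amount for MIMO channels~\cite{ADT}. Anand and Kumar~\cite{AK1,AK2} gave networks with identical link strengths and different capacity slopes, and observed that a larger field does not repair this. With several flows, the degrees of freedom can depend on whether the gains are rational~\cite{EO}. Real interference alignment~\cite{MGMK} accordingly works for almost all gains, and the constant-gap results of~\cite{NM,OEN} exclude an outage set of gains. The response has been to put the gains back into the deterministic model. The truncated model of~\cite{ADT} and the discrete superposition model of~\cite{AK2} retain the complex gains down to the noise level, and approximate relay networks and, in~\cite{AK2}, interference networks within a constant gap. The lower-triangular model of~\cite{NM} retains their binary expansions. These models are accurate, but the simple description by shifts is lost.

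\subsection{System under investigation}
We study arbitrary full-duplex networks, with any number of antennas, relays, cycles and unicast or multicast messages. The multi-pair bidirectional network is a special case, also when there are several relays and direct links. Since the capacity of general Gaussian networks is not computable~\cite{Unc}, we do not look for a formula. We ask when the Gaussian network and its shift model have the same capacity region to first order, whatever that region is.

\subsection{Main contributions}
We show that the shift model can be wrong to first order for only two reasons. One is a \emph{resonance}: a cycle of links along which the strengths cancel, while the gains do not. The other is a small alphabet. If neither is present, any code for one network can be turned into a code for the other at almost the same rate. Almost all strength vectors have no resonance, and for them the conclusion holds for \emph{every} choice of phases. The same is true of almost all reciprocal networks. We also show that the second obstacle is real, by a converse that holds for all codes.

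The proof attaches a complex weight to each signal level of each antenna. The weights are monomials in the gains, as in~\cite{CJ,MGMK}. They are separated by their magnitudes, so no Diophantine property of the gains is needed. Alignment through differences in link strength was introduced for specially chosen gains by Cadambe, Jafar and Shamai~\cite{CJS}. They suggested that random shifts might behave like random propagation delays, for which see also~\cite{GTY}. Our result confirms this suggestion for all networks and adds the matching converse. Running many copies of a code on an emulated channel is the method of network equivalence~\cite{KEM}.

Section~\ref{sec:model} defines the models and states the main result. Section~\ref{sec:trans} constructs the weights, and Section~\ref{sec:emul} gives the emulation. Section~\ref{sec:pairs} treats bidirectional pairs with several relays. Section~\ref{sec:field} shows that a fixed field is not enough, and Section~\ref{sec:conc} concludes.

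\section{Multi-flow linear shift deterministic and Gaussian networks}\label{sec:model}

\subsection{System model}
A \emph{topology} consists of finitely many nodes, each with some transmit and receive antennas, and a set $\cE$ of $E\ge1$ links. A link $e=(u,v)$ joins a transmit antenna $u$ to a receive antenna $v$. Antennas on no link are ignored. The antennas and links form a bipartite \emph{link graph}. Logarithms are to base 2.

In a \emph{Gaussian network},
\begin{equation}\label{eq:G}
y_v=\sum_{e=(u,v)}h_ex_u+z_v ,
\end{equation}
where the noises are i.i.d.\ $\mathcal{CN}(0,1)$ and each transmit antenna has expected average power at most one. The gains $h_e\in\mathbb{C}$ are known to all nodes. They may be constant, or follow an arbitrary known sequence over time.

A \emph{shift network} over the prime field $\F_p$ has positive integer gains $n_e$. We write an input as a series $x_u=\sum_{i\ge1}x_{u,i}\xi^{-i}$ with $x_{u,i}\in\F_p$, and put $h_e=\xi^{n_e}$. The output is
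\begin{equation}\label{eq:S}
y_v=\Big[\sum_{e=(u,v)}h_ex_u\Big],
\end{equation}
where $[\cdot]$ takes the polynomial part. So the top $n_e$ symbols of $u$ reach $v$ and are added level by level. For $p=2$ this is the model of~\cite{ADT,SAKH}.

One notation serves for both models. For a Laurent series $f$ in $\xi^{-1}$ let $|f|=p^{(\deg f)/2}$, with $|0|=0$. This is multiplicative and satisfies the triangle inequality. A \emph{digit} is a Gaussian integer in the Gaussian model and a polynomial in the shift model. For $x\in\mathbb{C}$, let $[x]$ be a nearest Gaussian integer. In both models $|x-[x]|\le1$, and $[b+x]=b$ whenever $b$ is a digit and $|x|<1/2$. The \emph{strength} of a link is
\[
s_e=\log|h_e|^2 ,
\]
which equals $n_e\log p$ in a shift network.

A \emph{traffic pattern} is a finite set of independent uniform messages. Each has one source node and a nonempty set of other nodes as destinations. The inputs of a node may depend on its messages, its past outputs and randomness common to all nodes. A rate tuple is achievable if, for every $\epsilon>0$ and all large block lengths, some code has rates within $\epsilon$ of it and average error probability at most $\epsilon$. The achievable tuples form the capacity region $\cC$. The codes that we construct have peak power at most one and need no common randomness, so our results also hold under these stricter conventions.

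\subsection{Resonant cycles and a motivating example}
Given a closed walk in the link graph, let $m_e$ be the number of times it crosses $e$ from the transmit side to the receive side, minus the number of crossings in the other direction. We call $m\in\mathbb{Z}^{\cE}$ a \emph{cycle of length at most $L$} if it comes from a closed walk of at most $L$ steps. The zero vector is included. Put
\[
h^m=\prod_e h_e^{m_e},\qquad\text{so that}\qquad \log|h^m|^2=s\cdot m .
\]

As an example, take a $2\times2$ MIMO channel. Its four links form a cycle with $h^m=h_{11}h_{22}/(h_{12}h_{21})$. If all strengths equal $\Lambda$, the capacity is about $\Lambda$ when $h^m=1$ and about $2\Lambda$ when $h^m=-1$. No model that sees only strengths can be right in both cases. This is the counterexample of~\cite{AK2}, and it relies on $s\cdot m=0$.

To make a Gaussian channel add digits, we would like weights with $h_ew_u=w_v$ on every link. This is impossible unless $h^m=1$. Suppose, however, that each signal \emph{level} has its own weight. If $s\cdot m$ is far from zero, a trip around the cycle ends at a different level, and imposes no condition. With two cycles there are trips that do return to the same level: around the first, around the second, and then around each backwards. But the product of the gains along such a trip is one. The next definition asks that this be true of all short trips that return to their level.

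\subsection{Capacity region}
Fix $\alpha_0\in(0,1)$. Throughout, $c$ denotes a constant that depends only on $E$ and $\alpha_0$ and may change from line to line. Let $1/\gamma$ be an integer, let $0<\delta\le\gamma$, and put
\begin{equation}\label{eq:par}
L=4\gamma^{-2},\qquad \theta=\tfrac12\,\delta\,(\gamma/L)^{E+1}.
\end{equation}

\begin{defn}\label{def:adm}
Let $\alpha\in[\alpha_0,1]^{\cE}$. A Gaussian network, or a shift network with $p\ge2E$, is \emph{admissible at scale $\Lambda$} for $(\alpha,\gamma,\delta)$ if, in every time slot,
\begin{enumerate}
\item $\theta\Lambda\ge\log p$, where $\log p$ is read as $1$ for a Gaussian network;
\item $|s_e/\Lambda-\alpha_e|\le\theta$ for every link $e$;
\item $h^m=1$ for every cycle $m$ of length at most $L$ with $|\alpha\cdot m|<\delta$.
\end{enumerate}
\end{defn}

The \emph{alphabet penalty} of a network is $\sigma=1$ in the Gaussian case, and $\sigma=\log p/\log\lfloor p/E\rfloor$ in the shift case. It tends to one as $p\to\infty$. The main result is the following.

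\begin{theorem}\label{thm:main}
There are $c,\gamma_0>0$, depending only on $E$ and $\alpha_0$, with the following property. Let $\gamma\le\gamma_0$, and let two networks with the same topology be admissible at scales $\Lambda_1$ and $\Lambda_2$ for the same $(\alpha,\gamma,\delta)$. Each may be Gaussian or a shift network. Then, for every traffic pattern,
\begin{equation}\label{eq:main}
\frac{\cC_1}{\Lambda_1}\subseteq(1+c\gamma)\,\sigma_1\sigma_2\,\frac{\cC_2}{\Lambda_2}.
\end{equation}
\end{theorem}

The hypothesis is symmetric, so the reverse inclusion holds as well. The proof occupies Sections~\ref{sec:trans} and~\ref{sec:emul}.

We first draw the consequence for generalized degrees of freedom (GDoF). Let $\alpha\in(0,1]^{\cE}$. A \emph{family with exponents $\alpha$} is a sequence of networks, indexed by $\Lambda\to\infty$, such that $s_e/\Lambda\to\alpha_e$ uniformly over time and
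\begin{equation}\label{eq:res}
h^m=1\quad\text{for every cycle $m$ with }\alpha\cdot m=0 .
\end{equation}
For shift networks we also require $p\to\infty$ and $(\log p)/\Lambda\to0$.

\begin{coro}\label{cor:gdof}
For each topology, traffic pattern and $\alpha$ there is a region $\cD(\alpha)$ such that $\cC/\Lambda\to\cD(\alpha)$, in Hausdorff distance, for every family with exponents $\alpha$. Condition~\eqref{eq:res} holds automatically in each of the following cases.
\begin{enumerate}
\item[(a)] The $\alpha_e$ are linearly independent over $\mathbb{Q}$. This is true of almost every $\alpha$.
\item[(b)] The networks are reciprocal, that is, the links come in pairs $e,\bar e$ with $h_e=h_{\bar e}$, and the exponents of the pairs are linearly independent over $\mathbb{Q}$.
\item[(c)] The link graph is a forest.
\end{enumerate}
In these cases $\cD(\alpha)$ is the GDoF region of the Gaussian network for every choice of phases, constant or varying. It is also the limit of the normalized capacity regions of the shift networks with $n_e=\lfloor\alpha_e\Lambda/\log p\rfloor$.
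\end{coro}
\begin{proof}
Take $\alpha_0<\min_e\alpha_e$ and fix $\gamma$. There are finitely many cycles of length at most $L$. Choose $\delta\le\gamma$ below every nonzero value of $|\alpha\cdot m|$ among them. Then all late members of any family are admissible. By Theorem~\ref{thm:main}, the normalized regions of any two of them contain each other up to a factor $1+c\gamma+o(1)$. The regions are closed, and they are uniformly bounded by the cut-set bound. Since $\gamma$ is arbitrary, they form a Cauchy sequence, and the limit is the same for all families. One family always exists, namely $h_e=2^{\alpha_e\Lambda/2}$.

In case (a), $\alpha\cdot m=0$ forces $m=0$. In case (b) it forces $m_e+m_{\bar e}=0$ for every pair. In case (c) every cycle is zero. In each case $h^m=1$.
\end{proof}

The theorem also gives a statement at finite SNR.

\begin{coro}\label{cor:finite}
Let $\kappa=1/(5E+6)$. For all large $\Lambda$ there are a prime $p$ and a set $\mathcal{B}\subset[\alpha_0\Lambda,\Lambda]^{\cE}$, of relative volume at most $c\Lambda^{-\kappa}$, with the following property. Let a Gaussian network have strengths $s\in[\alpha_0\Lambda,\Lambda]^{\cE}\setminus\mathcal{B}$ and arbitrary phases. For every traffic pattern, its capacity region and that of the shift network with $n_e=\lfloor s_e/\log p\rfloor$ contain each other up to a factor $1+c\Lambda^{-\kappa}$. Hence they agree to within $c\Lambda^{1-\kappa}$ bits per message.
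\end{coro}
\begin{proof}
See Appendix~\ref{app:finite}.
\end{proof}

\subsection{Remark}
These results are weaker than a constant gap, and the SNR at which they take effect is very large. The nodes must know the phases in order to use the schemes, although the resulting rates do not depend on them. The usual degrees-of-freedom setting, in which all $\alpha_e$ are equal, is resonant whenever the link graph has a cycle. It is covered only when~\eqref{eq:res} holds, and the MIMO example shows that some such restriction is needed.

\section{Transition between the linear shift deterministic model and the Gaussian model}\label{sec:trans}
Both networks in Theorem~\ref{thm:main} will be compared with one integer adder, which depends only on the topology and on $(\alpha,\gamma,\delta)$. From now on $\gamma$ is small enough in terms of $E$ and $\alpha_0$.

Apply Dirichlet's simultaneous approximation theorem to the numbers $\lceil1/\delta\rceil\alpha_e$. It gives integers $q$ and $k_e$ with
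\begin{equation}\label{eq:dir}
\frac1\delta\le q\le\frac2\delta\Big(\frac L\gamma\Big)^{E}=\frac{\gamma}{L\theta},\qquad |q\alpha_e-k_e|\le\frac\gamma L .
\end{equation}
In particular $q\ge1/\gamma$ and $1\le k_e\le q$.

The \emph{level graph} has a transmit level $(u,\ell)$ and a receive level $(v,j)$ for all antennas $u,v$ and all $1\le\ell,j\le q$. For each link $e=(u,v)$ and each $1\le\ell<k_e$, it has an edge from $(u,\ell)$ to $(v,k_e-\ell)$. Transmit levels are counted downwards from full power, and receive levels upwards from the noise. A walk between two transmit levels, with net crossing vector $m$, changes $\ell$ by $-k\cdot m$.

Long closed walks in this graph are not controlled by Definition~\ref{def:adm}. We remove them by giving up a few levels.

\begin{lemma}\label{lem:cut}
At most $\gamma Eq$ transmit levels can be declared \emph{bad} so that, after they are deleted, every component of the level graph has a vertex at distance less than $L/2$ from all its other vertices.
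\end{lemma}
\begin{proof}
See Appendix~\ref{app:cut}.
\end{proof}

The other transmit levels are \emph{good}. Now take a network that is admissible at scale $\Lambda$, and put
\[
\lambda=\Lambda/q,\qquad\beta=2^{\lambda/2}.
\]
Thus a level is $\lambda$ bits wide and spans a factor $\beta$ in amplitude. Definition~\ref{def:adm} and~\eqref{eq:dir} give
\begin{equation}\label{eq:scale}
|s_e-k_e\lambda|\le\frac{2\gamma\lambda}{L},\qquad\gamma\lambda\ge L\log p .
\end{equation}
It follows that $|h_e|\le\beta^{k_e+\gamma}$ and $\beta^\gamma\ge2^{L/2}$. So $\beta^\gamma$ exceeds $1/\gamma$ and any given constant depending on $E$. We use this without further comment.

\begin{lemma}\label{lem:w}
In each time slot there are nonzero weights $w_{u,\ell}$ and $w_{v,j}$, complex numbers or powers of $\xi$ according to the model, such that
\begin{equation}\label{eq:size}
\beta^{-2\gamma}\le\beta^{\ell}|w_{u,\ell}|\le\beta^{2\gamma},\qquad\beta^{-2\gamma}\le\beta^{-j}|w_{v,j}|\le\beta^{2\gamma},
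\end{equation}
and
\begin{equation}\label{eq:align}
h_ew_{u,\ell}=w_{v,k_e-\ell}\qquad\text{for all $e=(u,v)$ and all good $(u,\ell)$ with $\ell<k_e$.}
\end{equation}
\end{lemma}
\begin{proof}
Define the \emph{offset} of a weight as $\log|w_{u,\ell}|^2+\ell\lambda$ or $\log|w_{v,j}|^2-j\lambda$. Give each bad level, and the center of each component from Lemma~\ref{lem:cut}, a weight whose offset is at most $\log p\le\gamma\lambda$ in absolute value. Extend the weights along a breadth-first tree of each component, using~\eqref{eq:align}. By~\eqref{eq:scale}, each step changes the offset by at most $2\gamma\lambda/L$. There are fewer than $L/2$ steps, so all offsets are at most $2\gamma\lambda$ in absolute value. This is~\eqref{eq:size}.

An edge outside the tree, together with the two tree paths to the center, forms a closed walk of fewer than $L$ steps. Its projection to the link graph gives a cycle $m$ with $k\cdot m=0$. By~\eqref{eq:dir}, $|\alpha\cdot m|\le\gamma/q<\delta$. Hence $h^m=1$, which is~\eqref{eq:align} for that edge.
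\end{proof}

In a \emph{level addition}, each good transmit level holds a nonnegative integer, and each receive level must obtain the ordinary sum of the integers at its good neighbors. Such a sum has at most $E$ terms. Two elementary operations will be used.
\begin{itemize}
\item \emph{Splitting.} If the inputs are written in a common base, the sums at the separate positions determine the total sum. So several small additions implement one large addition.
\item \emph{Packing.} If $\nu$ additions have inputs less than $Q$, write the inputs as the positions of one number in base $EQ$. No carries occur. So one addition of numbers less than $(EQ)^\nu$ implements all $\nu$ of them.
\end{itemize}

\section{Emulating one network on another}\label{sec:emul}
We show that a use of an admissible network supplies about $\lambda$ bits of level addition, and can be reproduced from about $\lambda$ bits of level addition. The first statement is the following.

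\begin{lemma}\label{lem:add}
An admissible network can perform a level addition of $B$-bit integers in at most $(1+c\gamma)\sigma B/\lambda$ consecutive uses, for all large $B$. It can deliver $B$ bits across any one link in at most $c\sigma B/\Lambda$ uses. All inputs satisfy $|x_u|<1$, and the error probability tends to zero as $B\to\infty$, uniformly in the data.
\end{lemma}

The next two subsections prove this lemma.

\subsection{Encoding at the nodes}
Each good level holds a digit $b_{u,\ell}$ with $|b_{u,\ell}|\le\beta^{1-6\gamma}$, and each bad level holds zero. Antenna $u$ sends
\[
x_u=\sum_{\ell=1}^q w_{u,\ell}\,b_{u,\ell}.
\]
By~\eqref{eq:size}, $|x_u|\le2\beta^{-4\gamma}<1$. Let $S_{v,j}$ be the sum of the digits at the good neighbors of $(v,j)$. By~\eqref{eq:align},
\begin{equation}\label{eq:rx}
y_v=\sum_{j=1}^q w_{v,j}S_{v,j}+\sum_{e=(u,v)}\sum_{\ell\ge k_e}h_ew_{u,\ell}b_{u,\ell}+z_v .
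\end{equation}
In the shift model $z_v$ stands for the truncation error in~\eqref{eq:S}, so $|z_v|<1$. The middle term has absolute value at most $2E\beta^{1-3\gamma}$.

\subsection{Decoding at the nodes}
Suppose that $|z_v|\le\beta^{1-3\gamma}$. This always holds in the shift model. In the Gaussian model it fails with probability $\exp(-\beta^{2-6\gamma})\le\gamma$, independently from slot to slot.

The receiver decodes $j=q,q-1,\dots,1$ in turn. Once the levels above $j$ are subtracted from~\eqref{eq:rx}, what remains is $w_{v,j}S_{v,j}$ plus a term of absolute value at most
\[
2E\beta^{j-4\gamma}+(2E+1)\beta^{1-3\gamma}<\tfrac12\beta^{j-2\gamma}\le\tfrac12|w_{v,j}| .
\]
Dividing by $w_{v,j}$ and applying $[\cdot]$ therefore gives $S_{v,j}$ exactly.

In the shift model a digit has at least $(1-6\gamma)\lambda/\log p$ free coefficients. Each coefficient adds integers less than $\lfloor p/E\rfloor$ without wrapping around. By splitting, one use supplies $(1-6\gamma)\lambda/\sigma$ bits of level addition.

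In the Gaussian model, choose a prime $p'$ between $\beta^{1-7\gamma}$ and $2\beta^{1-7\gamma}$, and use digits whose real and imaginary parts lie in $\{0,\dots,p'-1\}$. Reducing the decoded sums modulo $p'$ gives two additions over $\F_{p'}$ per use, each wrong with probability at most $\gamma$. As in~\cite{NG}, all levels protect their data over time with the same linear code, so that each receive level sees a corrupted codeword. The Gilbert--Varshamov bound gives long linear codes of relative distance above $4\gamma$ and rate at least $1-4\gamma-1/\log p'-o(1)\ge1-6\gamma$. With probability tending to one, at most a fraction $2\gamma$ of the slots are wrong, and the code corrects them. Each data symbol adds integers less than $\lfloor p'/E\rfloor$, and $\lfloor p'/E\rfloor\ge\beta^{1-8\gamma}$. So one use supplies $(1-6\gamma)(1-8\gamma)\lambda$ bits of level addition. This proves the first claim of Lemma~\ref{lem:add}.

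To deliver data across $e=(u,v)$, let all other antennas hold zeros. The number of good levels $(u,\ell)$ with $\ell<k_e$ is at least $\alpha_0q-2-\gamma Eq\ge\alpha_0q/2$. They reach distinct receive levels of $v$. Dividing the $B$ bits among them proves the second claim, since $q\lambda=\Lambda$. \hfill$\square$

\subsection{Reproducing a channel use}
The next lemma supplies the converse. It makes no assumption on the structure of the inputs.

\begin{lemma}\label{lem:sim}
For arbitrary inputs, the outputs of one use of an admissible network can be generated with exactly the correct conditional distribution from common randomness and the following resources:
\begin{enumerate}
\item $\nu$ level additions of integers less than $Q$, where $\nu\log(EQ)\le(1+6\gamma)\sigma\lambda$;
\item for each link $e=(u,v)$, a string from a prefix-free set, sent from $u$ to $v$, whose expected length given the inputs is at most $c\gamma\Lambda+4|x_u|^2$.
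\end{enumerate}
\end{lemma}
\begin{proof}
Antenna $u$ expands its input greedily in its own weights. Put $w_{u,0}=1$ and $r_{u,-1}=x_u$, and for $\ell=0,\dots,q$ let
\[
b_{u,\ell}=[\,r_{u,\ell-1}/w_{u,\ell}\,],\qquad r_{u,\ell}=r_{u,\ell-1}-w_{u,\ell}b_{u,\ell}.
\]
Then $|r_{u,\ell}|\le|w_{u,\ell}|$. So $|b_{u,\ell}|\le\beta^{1+4\gamma}+1\le\beta^{1+5\gamma}$ for $\ell\ge1$. For $e=(u,v)$ put $\rho_e=h_er_{u,k_e-1}$, which satisfies $|\rho_e|\le\beta^{1+3\gamma}$. Let $S_{v,j}$ again be the sum of the digits at the good neighbors of $(v,j)$. By~\eqref{eq:align},
\begin{equation}\label{eq:dec}
\sum_{e=(u,v)}h_ex_u=\sum_{j=1}^qw_{v,j}S_{v,j}+\sum_{e=(u,v)}\Big(h_eb_{u,0}+\sum_{\substack{1\le\ell<k_e\\(u,\ell)\text{ bad}}}h_ew_{u,\ell}b_{u,\ell}+\rho_e\Big).
\end{equation}

The sums $S_{v,j}$ come from level additions. In the Gaussian model we add the real and imaginary parts, after a known translation that makes them nonnegative. Then $\nu=2$ and $Q\le3\beta^{1+5\gamma}$, so $\nu\log(EQ)\le(1+6\gamma)\lambda$. In the shift model we add the coefficients as integers and reduce modulo $p$. Then $Q=p$ and $\nu\le(1+6\gamma)\lambda/\log p$. The required bound follows from $\log(Ep)\le\sigma\log p$, which holds because $\log(Ep)\log\lfloor p/E\rfloor\le(\log p)^2$.

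The other terms of~\eqref{eq:dec} are sent in the strings. A digit of absolute value at most $\beta^{1+5\gamma}$ takes at most $2\lambda$ bits. So the bad digits take at most $2\gamma Eq\lambda=2\gamma E\Lambda$ bits.

In the shift model $b_{u,0}=0$. Antenna $u$ also sends $[\rho_e]$, in at most $2\lambda\le2\gamma\Lambda$ bits. Taking polynomial parts is additive, so $v$ can compute~\eqref{eq:S}.

In the Gaussian model we encode an integer $I$ by a prefix-free string of at most $2\log(1+|I|)+2$ bits. The two components of $b_{u,0}$ then take at most $4\log(2+|x_u|)+4\le12+4|x_u|^2$ bits. Let $d_v$ be the number of links into $v$. Appendix~\ref{app:noise} shows that a further $c\lambda\le c\gamma\Lambda$ expected bits let $v$ obtain $\rho_e+z_e$, where $z_e\sim\mathcal{CN}(0,1/d_v)$ is independent of the inputs and of the other links. Using this in place of $\rho_e$ in~\eqref{eq:dec} gives exactly~\eqref{eq:G}.
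\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The two networks share $q$, the level graph and the bad levels. In particular $\lambda_1/\lambda_2=\Lambda_1/\Lambda_2$.

Take a rate tuple in $\cC_1$ and $\epsilon\in(0,1/4)$. Fix a code for network 1 of large length $N$, with rates within $\epsilon$ of the tuple and error probability at most $\epsilon$. Consider $J$ independent executions of this code, run in step, in which the channel is produced by Lemma~\ref{lem:sim} with fresh randomness at every use. Each execution has exactly the distribution of the original code. We carry them out on network 2, finishing time $t$ of all executions before starting time $t+1$. This respects causality for any interactive code.

At time $t$, pack the $J\nu$ level additions into one. It has at most $J(1+6\gamma)\sigma_1\lambda_1+1$ bits. By Lemma~\ref{lem:add}, for large $J$ it takes at most
\[
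J(1+c\gamma)\sigma_1\sigma_2\Lambda_1/\Lambda_2
\]
uses of network 2.

Let $\mu_{e,t}$ be the expected length of the string on link $e$ at time $t$ in one execution. Reserve $\lceil J(\mu_{e,t}+1)\rceil$ bits for the $J$ strings. By the law of large numbers, they fit with probability tending to one. The power constraint and Lemma~\ref{lem:sim} give $\sum_t(\mu_{e,t}+1)\le cN\gamma\Lambda_1$. By Lemma~\ref{lem:add}, sending the strings one link at a time takes at most $cJN\gamma\sigma_2\Lambda_1/\Lambda_2$ uses in total.

The total number of uses is thus at most
\begin{equation}\label{eq:uses}
JN(1+c\gamma)\sigma_1\sigma_2\Lambda_1/\Lambda_2 .
\end{equation}
Lemma~\ref{lem:add} is invoked $N(E+1)$ times, and $N$ is fixed. So, with probability tending to one as $J\to\infty$, all $J$ executions are reproduced without any discrepancy.

It remains to correct the executions in which the original code errs. If a message takes $A$ values, encode it across the executions with a code of length $J$ over an alphabet of size $A$, with distance above $4\epsilon J$. A greedy choice gives at least $A^{(1-4\epsilon)J}2^{-J}$ codewords. Add an independent uniform pad, taken from the common randomness, to every symbol. The executions then have independent uniform messages, as assumed above. With probability tending to one at most $2\epsilon J$ of them err, and all messages are recovered.

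Each message carries at least $J((1-4\epsilon)\log A-1)$ bits in the number of uses~\eqref{eq:uses}. All large block lengths are reached by varying $J$ and idling. The randomness can be fixed at a value for which the error probability is no larger than its average, and the peak constraint is unaffected. Letting $J\to\infty$, then $N\to\infty$ and $\epsilon\to0$, proves~\eqref{eq:main}. \hfill$\square$

\section{Multi-pair bidirectional Gaussian network with several relays}\label{sec:pairs}
Theorem~\ref{thm:main} lets a constant network imitate a time-varying one whose phases we choose. This allows unwanted links to be switched off. For $\mathcal{F}\subseteq\cE$, let $\cD_{\mathcal{F}}(\alpha)$ be the region of the topology that keeps only the links in $\mathcal{F}$.

\begin{coro}\label{cor:off}
In case (a) of Corollary~\ref{cor:gdof}, $\cD(\alpha)\supseteq\frac12\cD_{\mathcal{F}}(\alpha)$ for every $\mathcal{F}$. The same holds in case (b) if $\mathcal{F}$ is a union of reciprocal pairs.
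\end{coro}
\begin{proof}
Use gains $h$ in odd slots. In even slots, reverse the sign of every gain outside $\mathcal{F}$. These networks form a family with exponents $\alpha$, so their GDoF region is $\cD(\alpha)$. Let every antenna repeat its input in two consecutive slots, and let every receiver average the two outputs, as in ergodic alignment~\cite{NGJV}. The links outside $\mathcal{F}$ cancel and the noise variance is $1/2$. After adding noise locally, two slots give one use of the network on $\mathcal{F}$.
\end{proof}

For example, in a $K$-user interference channel with almost any exponents, all users simultaneously obtain half of their interference-free GDoF. This holds for all phases, and for all perturbations of the magnitudes by bounded factors.

Now let $M$ bidirectional pairs communicate through several relays, with one transmit and one receive antenna per node. There may be arbitrary further links, among the users and among the relays. Assign each pair to a relay that has links to and from both of its users. Write $\bar U$ for the partner of user $U$, and $d_U$ for the GDoF of its message.

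\begin{coro}\label{cor:pairs}
Suppose that case (a) or (b) of Corollary~\ref{cor:gdof} holds. For every choice of phases, the tuple $(d_U)\ge0$ is achievable if
\begin{equation}\label{eq:pairs}
2\sum_{U\in\mathcal{U}}d_U\le\min\Big(\max_{U\in\mathcal{U}}\alpha_{UR},\ \max_{U\in\mathcal{U}}\alpha_{R\bar U}\Big)
\end{equation}
for every relay $R$ and every nonempty set $\mathcal{U}$ of users assigned to $R$ that contains at most one user of each pair.
\end{coro}
\begin{proof}
Keep only the links between each relay and its own users. The result is a disjoint union of the networks of~\cite{SAKH}. Theorem 1 of that paper shows that the binary shift network with one relay achieves every rate tuple satisfying~\eqref{eq:pairs} without the factor 2 and with the integer gains in place of $\alpha$. Its scheme gives each relay level to a single pair and forwards the sum received there, so it works unchanged over $\F_p$. The link graph is a forest, and Corollary~\ref{cor:gdof} shows that $2(d_U)\in\cD_{\mathcal{F}}(\alpha)$. Now apply Corollary~\ref{cor:off}.
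\end{proof}

With $M$ relays, every pair thus obtains half of what it would obtain from its own relay with no interference. For comparison, separating the pairs by distributed zero forcing~\cite{RW} uses a number of relays quadratic in $M$.

\section{Linear shift deterministic model over a fixed field}\label{sec:field}
Corollary~\ref{cor:gdof} lets $p$ grow. For a fixed $p\ge2E$, Theorem~\ref{thm:main} still gives agreement up to the factor $\sigma$. This factor cannot be replaced by one, even when there is no resonance.

\begin{theorem}\label{thm:field}
For every prime $p$ there are a traffic pattern and a topology, whose link graph is a forest, with the following properties.
\begin{enumerate}
\item For all exponents and phases, the Gaussian network achieves GDoF $\min_e\alpha_e$ for every message.
\item In the shift network over $\F_p$, no code achieves a common rate above $\frac{2p+2}{2p+3}\max_es_e$.
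\end{enumerate}
In particular, the binary model underestimates the GDoF on the open set where $\min_e\alpha_e>\frac67\max_e\alpha_e$.
\end{theorem}
\begin{proof}
Let $K=p+1$. There are sources $1,\dots,K$ with messages $W_1,\dots,W_K$, relays $0,\dots,K$, and destinations $0,\dots,K$.
\begin{itemize}
\item Relay $0$ has one receive antenna, which hears one antenna of each source.
\item Relay $i\ge1$ hears each source $j\ne i$ over a link with its own antennas at both ends.
\item Each relay has one transmit antenna.
\item Destination $i\ge1$ hears relays $0$ and $i$ on separate antennas, and wants $W_i$.
\item Destination $0$ hears relays $1,\dots,K$ on separate antennas, and wants all messages.
\end{itemize}
The link graph is a union of stars. For $p=2$ the demands follow the non-Fano configuration used in~\cite{DFZ} to restrict the field of a linear code. Here one of the sums is formed by the channel, which makes the restriction apply to nonlinear codes too.

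Consider the shift network over a prime field of characteristic other than $p$, with messages of $\min_en_e$ symbols per use. The sources align their messages at relay $0$, which forwards $\sum_jW_j$. Relay $i$ forwards $\sum_{j\ne i}W_j$. Destination $i$ subtracts the two. Destination $0$ inverts a matrix with zero diagonal and ones elsewhere, whose determinant is $\pm p\ne0$. Corollary~\ref{cor:gdof} now gives the first claim. The second is proved in Appendix~\ref{app:field}.
\end{proof}

\section{Conclusion}\label{sec:conc}
For almost all link strengths and all phases, every Gaussian network has the same capacity region, to first order, as its linear shift deterministic model over a large prime field. Achievability results and converses can therefore be moved between the two models without a separate argument for each network. The known dependence on phases and on the arithmetic of the gains is confined, at this order, to resonant strengths. The binary alphabet is a second and independent source of error. It remains open to find the smallest possible second-order term, and to identify the networks for which the gap is bounded.

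\appendices

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}
We use the ball-growing argument of~\cite{Aw}. Call two transmit levels \emph{adjacent} if they have a common neighbor in the level graph. A level within distance $t$ of a given one, in this sense, is determined by its antenna and by a vector $m$ with entries in $[-2t,2t]$. So a ball of radius $t$ has at most $E(4t+1)^E$ elements, and the same is true in any induced subgraph. For $t_0=\gamma^{-2}$ and small $\gamma$,
\[
(1+\gamma)^{t_0}\ge2^{1/\gamma}>E(4t_0+1)^E .
\]
Hence, around any center, there is a radius $t<t_0$ for which the balls satisfy $|B(t+1)|\le(1+\gamma)|B(t)|$.

Make $B(t)$ a \emph{piece}, declare $B(t+1)\setminus B(t)$ bad, and delete both sets. Repeat in the remaining graph until it is empty. The number of bad levels is at most $\gamma$ times the total size of the pieces, so it is at most $\gamma Eq$.

No two pieces are adjacent. Each component of the level graph without the bad levels is therefore an isolated receive level, or a piece together with its neighbors. Shortest paths from the center of a piece stay inside the piece. So every vertex of its component is within $2t_0-1<L/2$ steps of the center. \hfill$\square$

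\section{Reproducing the noise}\label{app:noise}
We use dithered quantization with a random step, as in~\cite{Wi,HL}. Let $\rho$ be the real or imaginary part of $\rho_e$, and let $\tau^2=1/(2d_v)$. The two ends of the link share independent variables $\chi$ and $D$. Here $\chi$ is the length of a standard Gaussian vector in $\mathbb{R}^3$, and $D$ is uniform on $[-\frac12,\frac12]$. Put $\Delta=2\tau\chi$. The transmitter sends the integer $I$ nearest to $\rho/\Delta+D$, and the receiver forms
\[
\Delta(I-D)=\rho+\Delta V,\qquad V=I-\rho/\Delta-D .
\]
Given $\rho$ and $\Delta$, the variable $V$ is uniform on $[-\frac12,\frac12]$. One coordinate of a uniform point on the unit sphere of $\mathbb{R}^3$ is uniform on $[-1,1]$. So $2\chi V$ is standard Gaussian, and $\Delta V\sim\mathcal{N}(0,\tau^2)$ independently of the inputs. Fresh variables $\chi,D$ for each link and each real component give independent noises.

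Finally, $1+|I|\le(2+|\rho|)(1+1/\Delta)$, and $\mathbb{E}[1/\chi]=\sqrt{2/\pi}$ gives $\mathbb{E}[1/\Delta]\le\sqrt E$. By Jensen's inequality, the expected length of the string for $I$ is at most
\[
2\log(2+\beta^{1+3\gamma})+2\log(1+\sqrt E)+2\le c\lambda .
\]

\section{Proof of Corollary~\ref{cor:finite}}\label{app:finite}
Take $\gamma=1/\lfloor\Lambda^\kappa\rfloor$ and $\delta=\gamma(2L+1)^{-E}$. Choose a prime $p$ with $1/\gamma\le\log p\le1/\gamma+1$, so that $\sigma\le1+c\gamma$. By~\eqref{eq:par}, $\theta\ge\gamma^{5E+4}/c$. Since $\Lambda\ge\gamma^{-(5E+6)}$, we have $\theta\Lambda\ge\gamma^{-2}/c\ge\log p$ for large $\Lambda$.

Let $\mathcal{B}$ consist of those $s$ for which $|s\cdot m|<\delta\Lambda$ for some nonzero integer vector $m$ with entries in $[-L,L]$. Each $m$ excludes a slab of relative volume at most $2\delta/(1-\alpha_0)$. So $\mathcal{B}$ has relative volume at most $2\gamma/(1-\alpha_0)$.

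For $s\notin\mathcal{B}$, put $\alpha=s/\Lambda$. The third condition of Definition~\ref{def:adm} then concerns only $m=0$. The second holds for the Gaussian network trivially, and for the shift network because $|n_e\log p-s_e|\le\log p\le\theta\Lambda$. Both networks are admissible at scale $\Lambda$, and Theorem~\ref{thm:main} applies in both directions. The additive statement follows because the cut-set bound limits every rate to $c\Lambda$. \hfill$\square$

\section{Converse for Theorem~\ref{thm:field}}\label{app:field}
Let $s^*=\max_es_e$. Consider codes of length $N$ and common rate $R$, with vanishing error probability, and fix their common randomness. We omit $o(N)$ terms.

Let $A_i$ be the shifted sequence that source $i$ contributes at relay $0$. It is a function of $W_i$. Put
\[
Y=\sum_jA_j,\qquad T_i=\sum_{j\ne i}A_j .
\]
Let $X_i$ be the sequence sent by relay $i\ge1$, restricted to its top $\max_en_e$ levels. It is a function of $(W_j)_{j\ne i}$. Both $H(Y)$ and $H(X_i)$ are at most $Ns^*$.

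Destination $i$ observes a function of $(Y,X_i)$, and $W_i$ is independent of $(T_i,X_i)$. Fano's inequality gives
\[
NR\le I(W_i;Y\mid X_i)=H(Y\mid X_i)-H(T_i\mid X_i).
\]
Hence $H(T_i\mid X_i)\le N(s^*-R)$. Also $NR\le I(W_i;A_i,T_i,X_i)=H(A_i)$. Since $A_1$ is an independent summand of $T_K$, we get $H(T_K)\ge NR$.

Over $\F_p$ we have $\sum_iT_i=pY=0$. So $T_K$ is a function of $T_1,\dots,T_{K-1}$, and
\begin{align*}
I(X_K;X_1,\dots,X_{K-1})&\ge H(T_K)-H(T_K\mid X_K)-H(T_K\mid X_1,\dots,X_{K-1})\\
&\ge NR-KN(s^*-R).
\end{align*}
Destination $0$ recovers all messages from $X_1,\dots,X_K$. Therefore
\[
KNR\le H(X_1,\dots,X_K)\le KNs^*-NR+KN(s^*-R).
\]
This gives $(2K+1)R\le2Ks^*$, which is the claim for $K=p+1$. \hfill$\square$

\end{document}
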